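\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\KK}{\mathbb K}
\newcommand{\frp}{\mathfrak p}
\newcommand{\fra}{\mathfrak a}
\newcommand{\frf}{\mathfrak f}
\newcommand{\frX}{\mathfrak X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\bG}{\mathbf G}
\newcommand{\tL}{\widetilde\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\sep}{\mathrm{sep}}
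\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}

\title[Geometric main conjectures in arbitrary rank]{Geometric main conjectures and $\mu$-invariants\\ for Drinfeld modules of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a non-commutative equivariant main conjecture along the torsion tower of a Drinfeld module of any rank, and more generally along finitely ramified, virtually pro-$p$ extensions of global function fields of characteristic $p$. This extends the theorem of Bley and Popescu, which concerns towers of rank one that are split at $\infty$. We also prove an analogue of the Ferrero--Washington theorem in every rank. For example, along the torsion tower of any Drinfeld module over $\Fq(t)$, the limit of the class groups has no $p$-torsion, and their $p$-ranks grow more slowly than the degree. For Galois towers with reductive group that contain the rank one tower and have finite decomposition groups at $\infty$, we determine exactly when $\mu=0$.
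\end{abstract}

\maketitle

\section{Introduction and Notations}

\subsection{Iwasawa theory in rank one}
Fix a global function field $k\supset\Fq$ of characteristic $p$, a place $\infty$ of $k$, and a maximal ideal $\frp$ of the ring $A$ of functions regular away from $\infty$. Let $\Gamma=\Gal(\overline\Fq/\Fq)$, with arithmetic Frobenius $\gamma$.

Let $K\supset\Fq$ be a global function field and $S$ a finite non-empty set of places of $K$, or of a subfield. Greither and Popescu \cite{GP} studied the $p$-adic Tate module $T_S(K)$ of the Picard $1$-motive attached to $K$ and the places above $S$. Its coinvariants $\nabla_S(K)=T_S(K)_\Gamma$ are of Ritter--Weiss type: they are an extension of a module of divisors by the $p$-part of an $S$-class group. For an infinite extension $L$ we take limits under norm maps, over its finite layers $K$, and put
\[
T_S=\varprojlim T_S(K),\qquad \nabla_S=\varprojlim\nabla_S(K),\qquad \frX=\varprojlim\ \Pic^0(K)\otimes\Zp .
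\]

\begin{theorem}[Bley--Popescu \cite{BP}]\label{BP}
Let $\frf$ be an ideal prime to $\frp$, and let $L$ be the union of the ray class fields of $k$ of conductor $\frf\frp^n$ in which $\infty$ splits completely. Let $G=\Gal(L/k)$ and let $S$ consist of the primes dividing $\frf\frp$. Then $T_S$ over $\Zp[[G\times\Gamma]]$ and $\nabla_S$ over $\Zp[[G]]$ are finitely generated torsion modules of projective dimension one. Their Fitting ideals are generated by the values of the Stickelberger series $\Theta_S(u)$ at $u=\gamma^{-1}$ and $u=1$, respectively.
\end{theorem}

We omit the auxiliary set $\Sigma$ of \cite{BP}, whose Euler factors are $p$-adic units. The fields above come from the torsion points of a Drinfeld module of rank one. The first result of this kind, for the Carlitz module, is due to Angl\`es, Bandini, Bars and Longhi \cite{ABBL}. They also proved that the Stickelberger element is non-zero modulo $p$ at the non-trivial tame characters, an analogue of the Ferrero--Washington theorem. Other abelian towers are treated by Bandini and Coscelli \cite{BC} and by Burns, Daoud and Liang \cite{BDL}, and Popescu and Yin \cite{PY} give another proof of the statement on $\nabla_S$.

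Non-commutative main conjectures over finite fields were proved by Burns and by Witte; see \cite{W1,W2}. They concern topologically finitely generated groups and towers that contain the constant $\Zp$-extension. The torsion tower of a Drinfeld module of generic characteristic has neither property.

\subsection{Iwasawa theory in arbitrary rank}
Let $F\supset\Fq$ be a global function field. By a \emph{tower} we mean an infinite Galois extension $L/F$, ramified at finitely many places, whose group $G$ has an open pro-$p$ subgroup. The letter $K$ always denotes a finite Galois subextension. Put
\[
\Lambda=\Zp[[G]],\qquad \tL=\Zp[[G\times\Gamma]].
\]
Modules are left modules, and matrices act on row vectors from the right. We call a module \emph{torsion} if it has no non-zero homomorphism to the ring. For the cokernel of a square matrix over a commutative ring, this says that the determinant is a non-zero divisor.

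For a place $v$ we write $G_v$, $I_v$, $\sigma_v$ and $d_v$ for a decomposition group, its inertia group, an arithmetic Frobenius and the degree over $\Fq$. Let $R$ be a commutative profinite $\Zp$-algebra and let $\rho:G\to\GL_n(R)$ be continuous. If $L/F$ is tame outside $S$, or if $R$ is a discrete valuation ring, we set
\[
\Theta_S(\rho,u)=\prod_{v\notin S}\det\bigl(1-\sigma_v^{-1}u^{d_v}\mid (R^n)^{I_v}\bigr)^{-1}.
\]
The coefficients of this series tend to zero (see \S\ref{review}). For an Artin representation $\rho$ it is the $L$-function $L_S(\check\rho,s)$, with $u=q^{-s}$. Rings $R$ of characteristic $p$ are allowed, and will be essential.

\begin{theorem}[EMC-I]\label{EMC1}
Let $L/F$ be a tower that is tame outside $S$. Then $T_S$ is a torsion $\tL$-module, and there is an exact sequence
\[
0\to\tL^m\xrightarrow{\ \Theta\ }\tL^m\to T_S\to0
\]
such that $\det\rho(\Theta)=\Theta_S(\rho,\gamma^{-1})$ in $R[[\Gamma]]$ for all $R$ and $\rho$.
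\end{theorem}

\begin{theorem}[EMC-II]\label{EMC2}
Let $L/F$ be a tower in which $I_v$ is finite for all $v\notin S$.
\begin{enumerate}
\item Suppose that $L/F$ is tame outside $S$. Then $\nabla_S$ is torsion if and only if $G_v$ is infinite for all $v\in S$. In that case there is an exact sequence
\[
0\to\Lambda^m\xrightarrow{\ \theta\ }\Lambda^m\to\nabla_S\to0
\]
such that $\det\rho(\theta)=\Theta_S(\rho,1)$ for all $R$ and $\rho$.
\item Suppose that a place outside $S$ is wildly ramified and that $G_v$ is infinite for all $v\in S$. Then $\nabla_S$ has infinite projective dimension over $\Lambda$. However, $\nabla_S[1/p]$ has a resolution as in {\rm(1)} over $\Lambda[1/p]$, with $\det\rho(\theta)=L_S(\check\rho,0)$ for all Artin representations $\rho$.
\end{enumerate}
\end{theorem}

If $G$ is abelian, take $R=\Lambda$ and $\rho$ tautological. The determinant identities then compute the Fitting ideals, and together with Lemma \ref{hayes} they give Theorem \ref{BP}.

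Our main result concerns Drinfeld modules, and includes the behaviour of $\theta$ modulo $p$. Define
\[
\mu(L/F)=\limsup_K\ \frac{\dim_{\Fp}\Pic^0(K)/p}{[K:F]} .
\]
Call an element of $G_k=\Gal(k^\sep/k)$ \emph{wild} if it lies in a wild inertia group above $\infty$.

\begin{theorem}[EMC-III]\label{drinfeld}
Let $\phi$ be a Drinfeld $A$-module of any rank and of generic characteristic over a finite separable extension $F$ of $k$. Let $\frf,\fra$ be non-zero ideals with $\fra\ne A$, and let $L=F(\phi[\frf\fra^\infty])$. Let $S$ be a finite set of places of $F$, none above $\infty$, containing the divisors of $\frf\fra$ and the finite places of bad reduction.
\begin{enumerate}
\item The resolution of Theorem \ref{EMC2} exists over $\Lambda[1/p]$. It exists over $\Lambda$ if and only if $L/F$ is tame above $\infty$, which holds after replacing $F$ by a finite subextension of $L$.
\item Assume that
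\begin{equation}\tag{$*$}
\text{every wild $\sigma$ for which $\phi^\sigma$ is isogenous to $\phi$ over $k^\sep$ fixes $F$ pointwise.}
\end{equation}
Then $\mu(L/F)=0$, and $\nabla_S$ and $\frX$ have no $p$-torsion.
\end{enumerate}
\end{theorem}

Condition $(*)$ holds if $F=k$, if $F/k$ is tame above $\infty$, or if $\phi$ is isogenous to none of its other conjugates. It allows $L/F$ to be wildly ramified above $\infty$. Some condition is needed in every rank (Remark \ref{counter}), and for towers that are Galois over $k$ we find the exact one.

Let $\cH$ be the maximal abelian pro-$p$ extension of $k$ that is unramified outside $\frp$ and split at $\infty$. Call a continuous representation over a local field of characteristic $p$ \emph{reductive} if the identity component of the Zariski closure of its image is reductive.

\begin{theorem}\label{criterion}
Let $L/k$ be a tower containing $\cH$ in which $\infty$ has finite decomposition group. Assume that $G$ has a reductive representation with finite kernel. Then $\mu(L/k)=0$ if and only if no element of order $p$ of $I_\infty$ has an open centralizer in $G$.
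\end{theorem}

We do not obtain such a criterion for non-reductive towers, and we bound the ranks of the class groups but not their exponents.

Theorem \ref{EMC1} is a limit of Witte's theorem on unit $L$-functions \cite{W2}, and Theorem \ref{EMC2} follows from it by a rank count. Most of the new work lies in the results on $\mu$, which take three steps. First, every irreducible representation of $G_k$ in characteristic $p$ has a twist by a character of $\Gal(\cH/k)$ with non-zero $L$-value. Second, a Steinberg module removes the obstruction caused by wild ramification at $\infty$. Third, a single non-zero $L$-value in characteristic $p$ bounds the $p$-ranks in the whole tower.

Several ideas here have earlier sources. The first step is a deformation argument in the manner of Green and Lazarsfeld \cite{GL}. Its arithmetic input, proved in the Appendix, is a non-abelian relative of Kisilevsky's theorem on Leopoldt's conjecture for function fields \cite{Ki}. The third step adapts the monotonicity of mod $p$ Betti numbers in $p$-towers \cite{BLLS}. The necessity in Theorem \ref{criterion} is Iwasawa's genus theory argument \cite{Iw}.

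\section{Drinfeld modules and geometric Iwasawa towers}

We write $X_F$ for the smooth projective curve of $F$, and a bar for base change from $\Fq$ to $\overline\Fq$. Put $W=X_k\setminus\{\frp\}$. We often use the following fact \cite[X.5]{SGA4}: for sheaves of $p$-power torsion, $H^2$ vanishes on an affine curve of characteristic $p$, and on a proper curve over $\overline\Fq$.

\subsection{The rank one tower}
Put $\cG=\Gal(\cH/k)$.

\begin{lemma}\label{hayes}
The group $\cG$ is a direct product of copies of $\Zp$. Every place $v\ne\infty$ has infinite decomposition group in $\cG$.
\end{lemma}

\begin{proof}
Let $j:W\setminus\{\infty\}\to W$ be the inclusion. Then $\Hom(\cG,\Z/p^n)=H^1(W,j_!\Z/p^n)$. Since $H^2(W,j_!\Z/p)=0$, the Pontryagin dual of $\cG$ is divisible. This gives the first assertion.

For $v\ne\frp,\infty$, choose $f$ regular on $W$ such that $f(\infty)=0$ and $f(v)$ has non-zero trace to $\Fp$. The extension $y^p-y=f$ lies in $\cH$ and is inert at $v$. Hence $\sigma_v\neq1$, so $\sigma_v$ has infinite order. Finally, the inertia group of $\frp$ is open in the infinite group $\cG$, because $\Pic(A)$ is finite.
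\end{proof}

\subsection{Torsion towers}
\begin{definition}
Let $F/k$ be finite and separable, $L/F$ a tower and $\rho$ a representation of $G$. An element $\sigma\in G_k$ \emph{centralizes} $\rho$ if $\rho(\sigma h\sigma^{-1})=\rho(h)$ for all $h$ in some open subgroup of $G_F\cap\sigma^{-1}G_F\sigma$. We say that $\rho$ satisfies (C) if every wild element that centralizes $\rho$ acts trivially on $L$.
\end{definition}

\begin{prop}\label{torsiontower}
Keep the notation of Theorem \ref{drinfeld}, and suppose that $\frp\mid\fra$.
\begin{enumerate}
\item $L/F$ is a tower, it is unramified outside $S$ and $\infty$, and it contains $\cH$.
\item The decomposition groups above $\infty$ are finite and act faithfully on the rational Tate module $V_\frp\phi$.
\item The representation $V_\frp\phi$ is reductive. If $(*)$ holds, it satisfies {\rm(C)}.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $r$ be the rank. The kernel of the action of $G$ on $\phi[\frf\fra]$ is an open pro-$p$ subgroup, and prime-to-$v$ torsion is unramified at a place $v$ of good reduction. The Weil pairing \cite{vdH} maps the moduli scheme of rank $r$ and level $\frp^n$ to that of rank one. The generic fibre of the latter is the spectrum of the ray class field of conductor $\frp^n$ split at $\infty$ \cite{Dr}. So $L$ contains all these fields, and hence $\cH$.

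(2) For $w\mid\infty$, the period lattice $\mathcal L$ of $\phi$ is a finitely generated $A$-module in $F_w^\sep$ \cite{Dr}. Thus $G_{F_w}$ acts on it through a finite quotient. Equivariantly, the torsion module of $\phi$ is $\mathcal L\otimes_Ak/A$, and $V_\frp\phi=\mathcal L\otimes_Ak_\frp$.

(3) We use the semisimplicity theorem and the Tate conjecture of Taguchi and Tamagawa \cite{Ta1,Ta2}. Over any finite extension $F'$ of $F$, they say that $V_\frp\phi$ is semisimple and that
\[
\Hom_{F'}(\phi,\phi')\otimes_Ak_\frp=\Hom_{G_{F'}}(V_\frp\phi,V_\frp\phi')
\]
for every Drinfeld $A$-module $\phi'$ over $F'$. The constant term embeds $\End_{k^\sep}(\phi)$ in $k^\sep$. So the commutant of a small open subgroup is $\End_{k^\sep}(\phi)\otimes_A k_\frp$, which is a commutative \'etale $k_\frp$-algebra. Therefore $V_\frp\phi$ is absolutely semisimple on that subgroup, and so it is reductive.

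Let $\sigma$ be wild and centralize $V_\frp\phi$. Then $\phi^\sigma$ is isogenous to $\phi$, so $\sigma\in G_F$ by $(*)$. Now $\sigma$ acts on $V_\frp\phi$ as an element of $p$-power order of a reduced commutative ring of characteristic $p$, hence trivially. By (2) it acts trivially on $L$.
\end{proof}

\subsection{The basic example: Drinfeld modules over $\Fq(t)$}
Let $F=k=\Fq(t)$ and $L=k(\phi[\frp^\infty])$. Condition $(*)$ is automatic, so Theorem \ref{drinfeld} holds for every $\phi$. For the Carlitz module $I_\infty=\Fq^\times$. We then get the integral main conjecture, with $S=\{\frp\}$, for the full cyclotomic tower as well as its real part. If $\phi$ has rank $r\ge2$ and no complex multiplication, then $G$ is open in $\GL_r(A_\frp)$ by Pink's theorem \cite{Pi}. In that case every open subgroup of $G$ is non-abelian and contains elements of order $p$.

\section{Equivariant main conjectures and $\mu$-invariants}

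\subsection{Review of the work of Witte}\label{review}
Put $X=X_F$. Let $B$ be a finite ring of $p$-power order and $\cF$ a constructible sheaf of flat $B$-modules on $X$. Its Euler product is
\[
L(\cF,u)=\prod_v\,[1-\sigma_v^{-1}u^{d_v}\mid\cF_v]^{-1}\in K_1(B[[u]]).
\]

\begin{theorem}[Witte \cite{W2}; Emerton--Kisin \cite{EK} for commutative $B$]\label{witte}
The quotient of $L(\cF,u)$ by $[1-u\gamma^{-1}\mid R\Gamma(\overline X,\cF)]^{-1}$ lies in the image of $K_1(B[u])\to K_1(B[[u]])$.
\end{theorem}

All the sheaves to which we apply this have a zero stalk, and every stalk is a direct summand of the generic one. Thus $H^0(\overline X,\cF)=H^2(\overline X,\cF)=0$, also after tensoring $\cF$ with any finite $B$-module. It follows that $H^1(\overline X,\cF)$ is finitely generated and projective, and commutes with change of ring. For commutative $B$ we get
\begin{equation}\label{trace}
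L(\cF,u)=Q(\cF,u)\cdot\det\bigl(1-u\gamma^{-1}\mid H^1(\overline X,\cF)\bigr),\qquad Q(\cF,u)\in B[u]^\times .
\end{equation}
In the limit, \eqref{trace} holds over $R=\varprojlim R_i$, with $Q$ a unit of $\varprojlim R_i[u]$. In particular we may put $u=1$ or $u=\gamma^{-1}$.

\subsection{The main conjecture over $G\times\Gamma$}
Assume that $L/F$ is tame outside $S$. For a finite $G$-module $M$ of $p$-power order, let $\cF_S(M)$ be the sheaf with generic stalk $M$, stalk $M^{I_v}$ at $v\notin S$, and stalk $0$ at $v\in S$.

\begin{lemma}\label{represent}
There is a functorial, $\Gamma$-equivariant isomorphism $H^1(\overline X,\cF_S(M))=\Hom_G(T_S,M)$. The $\Lambda$-module $T_S$ is finitely generated and projective. For $K=L^N$ we have $(T_S)_N=T_S(K)$ and $(\nabla_S)_N=\nabla_S(K)$.
\end{lemma}

\begin{proof}
For $v\notin S$ the group $I_v$ is finite of order prime to $p$, so $\cF_S$ is an exact functor. By the vanishing of $H^0$ and $H^2$, the functor $M\mapsto H^1(\overline X,\cF_S(M))$ is exact too.

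Let $K=L^N$, and let $M$ be the module of functions $G/N\to\Z/p^n$. Then the value of our functor is $H^1_c(\overline X_K\setminus S,\Z/p^n)$. This group is canonically dual to $T_S(K)/p^n$, with pull-back dual to the norm. To see this, pinch the points above $S$ to one point on each component of $\overline X_K$, obtaining a proper curve $Y$. The group in question is $H^1(Y,\Z/p^n)=\Hom(\mu_{p^n},\Pic^0_Y)$ by \cite[III, \S4]{Mi}, and $\Pic^0_Y$ is the Cartier dual of the Picard $1$-motive \cite[\S10]{De}.

Every finite $\Z/p^n[G/N]$-module is the kernel of a map between finite sums of copies of $M$. So our functor equals $\Hom_G(T_S(K),-)$ on all such modules. This gives the isomorphism and the descent statements. Exactness shows that $T_S$ is a projective profinite module. Finally, $G$ has only finitely many simple modules over $\Fp$, and $\Hom_G(T_S,M)$ is finite for each of them. Hence $T_S$ is finitely generated by Nakayama's lemma.
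\end{proof}

\begin{proof}[Proof of Theorem \ref{EMC1}]
Write $T_S\oplus T'=\Lambda^m$ with $m\geq1$, and let $\alpha\in M_m(\Lambda)$ be the matrix of $\gamma\oplus0$. Take the completed tensor product of $T_S$ with the exact sequence
\[
0\to\Zp[[\Gamma]]\xrightarrow{1-\gamma^{-1}}\Zp[[\Gamma]]\to\Zp\to0 .
\]
Untwist the diagonal action of $\Gamma$, and add the identity map of $\tL\otimes_\Lambda T'$. The result is an exact sequence
\[
0\to\tL^m\xrightarrow{1-\gamma^{-1}\alpha}\tL^m\to T_S\to0 .
\]

By Lemma \ref{represent}, the geometric Frobenius $\gamma^{-1}$ acts on $\Hom_G(T_S,M)$ by $f\mapsto f\circ\gamma$. So \eqref{trace} becomes
\begin{equation}\label{Qrho}
\Theta_S(\rho,u)=Q(\rho,u)\det(1-u\rho(\alpha)).
\end{equation}
We claim that there is a unit $w\in\tL^\times$ such that $\det\rho(w)=Q(\rho,\gamma^{-1})$ for all $\rho$.

Let $B=\Z/p^n[G/N]$, and apply Theorem \ref{witte} to the flat sheaf of right $B$-modules $\cF_S(B)$. We obtain an invertible matrix over $B[u]$ whose determinant under $\rho$ is $Q(\rho,u)$, for every representation $\rho$ of $B$ over a finite commutative ring. Substitute $u=\gamma^{-1}$ in the finite ring $B[\Gamma/\Gamma']$, where $\Gamma'\subset\Gamma$ is open. Every class in $K_1$ of a finite ring is represented by a unit, and such a unit lifts to $\tL^\times$. Thus the units $w$ that satisfy the claim at level $(n,N,\Gamma')$ form a non-empty closed set. These sets decrease with the level, so the claim follows by compactness.

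Now $\Theta=\mathrm{diag}(w,1,\dots,1)(1-\gamma^{-1}\alpha)$ has the required properties. To see that $T_S$ is torsion, note that the image of a $\tL$-homomorphism $T_S\to B[[\Gamma]]$ is finite. It is therefore fixed by an open subgroup of $\Gamma$, and $B[[\Gamma]]$ has no non-zero element with this property.
\end{proof}

\subsection{Co-descent to $L/F$}
Let $\cD_S(K)$ be the free $\Zp$-module on the points of $\overline X_K$ above $S$, and let $\cD^0_S(K)$ be the submodule of divisors of degree zero on each component. We have an exact sequence, compatible with norms \cite[Appendix]{BP}:
\begin{equation}\label{five}
0\to T_S(K)^\Gamma\to\cD_S^0(K)^\Gamma\to\Pic^0(K)\otimes\Zp\to\nabla_S(K)\to\cD^0_S(K)_\Gamma\to0 .
\end{equation}
Hence $\nabla_S(K)$ has $\Zp$-rank $|S_K|-1$, where $S_K$ is the set of places of $K$ above $S$. If $G_v$ is infinite for all $v\in S$, then $|S_K|=o([K:F])$.

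\begin{lemma}\label{inject}
Let $R$ be $\Zp$ or $\Fp$, and let $\theta\in M_m(R[[G]])$. Suppose that the cokernel of $\theta$ on $R[G/N]^m$ has $R$-rank $o([G:N])$. Then $\theta$ is injective on both rows and columns over $R[[G]]$.
\end{lemma}

\begin{proof}
On $R[G/N]^m$, the kernels on rows and on columns have the same rank as the cokernel. Suppose that $x\theta=0$ with $x\neq0$. We may assume that $x\not\equiv0\bmod p$. Choose an open normal pro-$p$ subgroup $N_0$ such that $x\ne0$ in $\Fp[G/N_0]^m$.

For $N\subset N_0$, the module $R[G/N]^m$ is free over the local ring $R[N_0/N]$, and $x$ is part of a basis by Nakayama's lemma. So the kernel has rank at least $[G:N]/[G:N_0]$, a contradiction. Columns are treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{EMC2}]
(1) Let $\theta$ be the image of $\Theta$ under $\gamma\mapsto1$. Its cokernel is $\nabla_S$, and $\det\rho(\theta)=\Theta_S(\rho,1)$. Suppose that $G_v$ is infinite for all $v\in S$. Then Lemma \ref{inject} applies, by Lemma \ref{represent} and \eqref{five}. Injectivity on rows gives the resolution, and injectivity on columns says that $\Hom_\Lambda(\nabla_S,\Lambda)=0$.

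For the converse, \eqref{five} shows that $\nabla_S$ maps onto the kernel of the augmentation
\[
\bigoplus_{v\in S}\Zp[[G/G_v]]\to\Zp .
\]
If some $G_v$ is finite, this kernel has non-zero image in $\Zp[[G/G_v]]$, which embeds in $\Lambda$.

(2) Let $S'$ be the union of $S$ and the ramified places. There is an exact sequence
\[
0\to T_S\to T_{S'}\to Y\to0,\qquad Y=\varprojlim\cD_{S'\setminus S}(K)=\Zp[[\Omega]],
\]
where $\Omega$ is the profinite set of geometric points above $S'\setminus S$. As a $\Lambda$-module, $Y$ is a finite sum of modules $\Zp[[G/I_v]]$ with $I_v$ finite. So the sequence splits over $\Lambda[1/p]$. Thus $T_S[1/p]$ is finitely generated and projective, with $N$-coinvariants $T_S(L^N)[1/p]$.

Define $\alpha$ as before, now over $\Lambda[1/p]$. For an Artin representation $\rho$, the determinant of $1-u\gamma^{-1}$ on $\Hom_G(Y,\rho)$ equals $\Theta_{S'}(\rho,u)/\Theta_S(\rho,u)$. So \eqref{Qrho} for $S'$ implies \eqref{Qrho} for $S$, with the same $Q$. Put $\theta=\mathrm{diag}(w|_{\gamma=1},1,\dots,1)(1-\alpha)$, where $w$ is the unit constructed for $S'$. It has the required cokernel and determinants, and it is injective by Lemma \ref{inject} applied to a multiple $p^c\theta$. In particular, $1-\gamma$ is injective on $T_S$.

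Finally, let $C\subset I_v$ have order $p$, with $v\notin S$. The module $T_{S'}$ is cohomologically trivial for $C$. Hence $\widehat H^2(C,T_S)=\widehat H^1(C,Y)=0$ and $\widehat H^1(C,T_S)=\widehat H^0(C,Y)=\Fp[[\Omega^C]]$. It follows that $\widehat H^1(C,\nabla_S)=\Fp[[\Omega^C]]_\Gamma$, which is non-zero because $\Omega^C\neq\emptyset$. So $\nabla_S$ has no finite projective resolution.
\end{proof}

\subsection{Results on ideal class groups}
From now on, $\KK$ denotes a local field of characteristic $p$, with ring of integers $\cO$ and uniformizer $\varpi$.

\begin{theorem}\label{general}
Let $F/k$ be finite and separable. Let $L/F$ be a tower containing $\cH$ in which the places above $\infty$ have finite decomposition groups. Let $S$ be a finite set of places, none above $\infty$, containing all the ramified places that are not above $\infty$. Suppose that some reductive representation $\rho$ of $G$ satisfies {\rm(C)}. Then $\mu(L/F)=0$, and $\nabla_S$ and $\frX$ have no $p$-torsion.
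\end{theorem}

The trivial representation satisfies (C) when $L/k$ is tame above $\infty$. So the theorem applies, for instance, to $F\cH/F$ for every $F/k$ that is tame above $\infty$, abelian or not. The proof rests on the following result, which is proved in \S\ref{nonvanishing}.

\begin{prop}\label{onevalue}
Under the hypotheses of Theorem \ref{general}, there are an open normal pro-$p$ subgroup $G'=\Gal(L/F')$, such that $L/F'$ is split above $\infty$, and a representation $\tau:G'\to\GL_n(\cO)$ with $n\geq 1$, for some $\KK$, such that $\Theta_S(\tau,1)\ne0$. Here the Euler product is taken over $F'$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{general}]
By Lemma \ref{hayes}, $G_v$ is infinite for all $v\in S$. Let $\theta$ be the matrix of Theorem \ref{EMC2}(1) for $L/F'$, so that $\det\tau(\theta)\neq0$.

For a finite $\Fp[[G']]$-module $M$, put $\ell(M)=\dim_{\Fp}\Hom_{G'}(\nabla_S,M)$. This function is subadditive in short exact sequences. Let $M_j=(\cO/\varpi^j)^n$, with $G'$ acting through $\tau$. Then $\Hom_{G'}(\nabla_S,M_j)$ is the kernel of $\tau(\theta)$ on $M_j^m$, so
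\[
\ell(M_j)\le c:=\dim_{\Fp}\cO/(\det\tau(\theta))\qquad\text{for all }j.
\]

Let $N\subset G'$ be an open normal subgroup acting trivially on $M_j$, and put $K=L^N$. The module $M_j\otimes\Fp[G'/N]$ is a direct sum of $\dim M_j$ copies of $\Fp[G'/N]$. Since $G'/N$ is a $p$-group, it also has a filtration with $[G':N]$ quotients, all isomorphic to $M_j$. Therefore
\[
\dim_{\Fp}\nabla_S(K)/p=\ell(\Fp[G'/N])\le\frac{c\,[G':N]}{\dim_{\Fp} M_j}.
\]
As $j$ is arbitrary, $\dim\nabla_S(K)/p=o([K:F])$. By \eqref{five} we have
\[
\dim\Pic^0(K)/p\le\dim\nabla_S(K)/p+|S_K|,
\]
so $\mu(L/F)=0$.

Lemma \ref{inject} now shows that $\theta$ is injective modulo $p$, which means that $\nabla_S$ has no $p$-torsion. The injectivity of $\theta$ also gives $T_S^\Gamma=0$. So the limit of \eqref{five} yields an exact sequence
\[
0\to\varprojlim\cD^0_S(K)^\Gamma\to\frX\to\nabla_S .
\]
The outer terms have no $p$-torsion, and hence neither has $\frX$.
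\end{proof}

\begin{proof}[Proof of Theorem \ref{drinfeld}]
Choose $\frp\mid\fra$. Part (1) follows from Proposition \ref{torsiontower}, Lemma \ref{hayes} and Theorem \ref{EMC2}. Part (2) follows from Proposition \ref{torsiontower} and Theorem \ref{general}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $\rho$ be reductive with finite kernel. The image in $G$ of an element that centralizes $\rho$ has finitely many conjugates, so it has an open centralizer. If no element of order $p$ of $I_\infty$ has an open centralizer, it follows that $\rho$ satisfies (C). Then $\mu(L/k)=0$ by Theorem \ref{general}.

Conversely, let $g\in I_\infty$ have order $p$ and open centralizer. Suppose that $g$ acts non-trivially on $K$, and let $K_0$ be its fixed field in $K$. The element $g$ lies in the inertia group of every translate of the chosen place by the centralizer. Since $G_\infty$ is finite, the number $t$ of places ramified in $K/K_0$ is at least $c[K:k]$, with $c>0$ independent of $K$. Consider the exact sequence
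\[
0\to H^1(X_{K_0},\Fp)\to H^1(K_0,\Fp)\to\bigoplus_v H^1(K_{0,v},\Fp)/H^1_{\rm ur}\to H^2(X_{K_0},\Fp).
\]
The local components of the class of $K/K_0$ span a subspace of dimension $t$ in the third term. We have $\dim H^1(X_{K_0},\Fp)=\dim H^2(X_{K_0},\Fp)+1$. So the preimage of this subspace has dimension at least $t+1$. Its elements become unramified over $K$, and the kernel of restriction to $K$ is a line. Hence
\[
1+\dim\Pic^0(K)/p=\dim H^1(X_K,\Fp)\ge t,
\]
and $\mu(L/k)>0$.
\end{proof}

\begin{remark}\label{counter}
Let $\phi$ be any Drinfeld module over $k=\Fq(t)$, and put $L_1=k(\phi[\frp^\infty])$. Let $F/k$ be an Artin--Schreier extension whose conductor at $\infty$ is so large that $FL_1/L_1$ is ramified above $\infty$. Then $\Gal(FL_1/L_1)$ is a central subgroup of order $p$ of $\Gal(FL_1/k)$, contained in $I_\infty$. So the torsion tower of $\phi$ over $F$ has $\mu>0$, and $(*)$ cannot be dropped.
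\end{remark}

\subsection{Non-vanishing of $\Theta_S(\tau,1)$ in characteristic $p$}\label{nonvanishing}
We now work on $X=X_k$. Representations over $\KK$ are continuous and ramified at finitely many places.

\begin{theorem}\label{twist}
Let $V_1,\dots,V_t$ be irreducible representations of $G_k$ over $\KK$. Let $S_0$ be a finite set of places of $k$ with $\frp\in S_0$ and $\infty\notin S_0$. Then there is a character $\chi:\cG\to\cO^\times$ such that $\Theta_{S_0}(V_i\otimes\chi,1)\ne0$ for all $i$.
\end{theorem}

\begin{proof}
\emph{Step 1: reduction.} By \S\ref{review}, the function $\chi\mapsto\Theta_{S_0}(V_i\otimes\chi,1)$ is given by an element of $\cO[[\cG]]$. By Lemma \ref{hayes}, this ring is an inverse limit of power series rings over $\cO$ in finitely many variables. So it is a domain, and each of its non-zero elements is non-zero at some $\chi$. The Euler factor at a place $v\neq\frp,\infty$ is a non-zero polynomial in the element $\sigma_v^{-1}\in\cG$, which has infinite order. It therefore suffices to treat one representation $V$, with $S_0=\{\frp\}$.

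\emph{Step 2: cocycles.} Let $\cF(V)$ be the $\KK$-sheaf with stalk $0$ at $\frp$ and stalk $V^{I_v}$ at every other place $v$. The groups $H^1(X,\cF(V))$ and $H^2(X,\cF(V))$ are the kernel and cokernel of $1-\gamma$ on $H^1(\overline X,\cF(V))$. They thus have the same finite dimension $h(V)$. By \eqref{trace}, we must find $\chi$ with $h(V\otimes\chi)=0$.

Let $S_1$ consist of $\infty$ and the places other than $\frp$ at which $V$ ramifies. Let $\pi$ be the Galois group of the maximal extension of $k$ unramified outside $S_1\cup\{\frp\}$, and put $D=G_{k_\frp}$. Write $Z_{\rm ur}(V)$ for the space of continuous cocycles $\pi\to V$ whose restriction to $I_v$ is a coboundary for all $v\in S_1$. Its quotient by the coboundaries is $H^1(W,\cF(V))$. Moreover $H^2(W,\cF(V))=0$, since $H^2$ vanishes on $W$ at each finite level, which also makes the transition maps on $H^1$ surjective. The localization sequence at $\frp$ therefore gives a functorial exact sequence
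\begin{equation}\label{selmer}
0\to H^1(X,\cF(V))\to Z_{\rm ur}(V)\xrightarrow{\rm res}Z^1(D,V)\to H^2(X,\cF(V))\to0 .
\end{equation}

\emph{Step 3: deformation.} After twisting, we may assume that $h(V\otimes\chi)\ge h(V)$ for all $\chi$. For a continuous homomorphism $\psi:\cG\to\cO$, let $V_\psi$ be $V\otimes\KK[\eps]/(\eps^2)$ with the action twisted by $1+\eps\psi$. We claim that
\begin{equation}\label{lift}
H^1(X,\cF(V_\psi))\to H^1(X,\cF(V))\quad\text{is surjective.}
\end{equation}
By Lemma \ref{hayes}, $1+\eps\psi$ lifts to a character $\chi_\eps:\cG\to1+\eps\cO[[\eps]]$. Twist a lattice in $V$ by $\chi_\eps$. The group $H^1(\overline X,-)$ of the resulting sheaf is free over $\cO[[\eps]]$ and commutes with base change. Let $\Phi(\eps)$ be the matrix of $1-\gamma$ on it.

By minimality, $\operatorname{rank}\Phi(\eps_0)\le\operatorname{rank}\Phi(0)$ for all $\eps_0\in\varpi\cO$. So the minors of size greater than $\operatorname{rank}\Phi(0)$ vanish identically. Over $\KK[[\eps]]$, the matrix $\Phi(\eps)$ is therefore equivalent to $\mathrm{diag}(1,\dots,1,0,\dots,0)$. This proves \eqref{lift}.

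\emph{Step 4: conclusion.} Suppose that $h(V)>0$, and choose $0\ne a\in Z_{\rm ur}(V)$ vanishing on $D$. We show that the map res in \eqref{selmer} is surjective, which is a contradiction.

The $\cO$-span $V^\circ$ of the values of $a$ is stable under $\pi$. It is a full lattice, because $V$ is irreducible. Let $E=V^\circ\oplus\cO e$, with $ge=e+a(g)$. Then $e$ is fixed by $D$ and generates $E$ over $\cO[\pi]$.

Let $\beta\in Z^1(D,V)$. After scaling, we may assume that it has values in $V^\circ=E/\cO e$. By Proposition \ref{approx} there is a cocycle $b+\psi e:\pi\to E$ such that $b|_D=\beta$, and whose restriction to $G_{k_v}$ is a coboundary for all $v\in S_1$. The cocycle condition says that $\psi$ is a homomorphism and that
\[
b(gg')=b(g)+gb(g')+\psi(g')a(g).
\]
Since $\psi$ vanishes on $G_{k_v}$ for $v\in S_1$, it factors through $\cG$. For such $v$, the restriction of $b$ to $I_v$ is the sum of a coboundary in $V$ and a multiple of $a$. So it is a coboundary in $V$.

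By \eqref{lift} there is a cocycle $a+\eps a'\in Z_{\rm ur}(V_\psi)$ that vanishes on $D$. It satisfies
\[
a'(gg')=a'(g)+ga'(g')+\psi(g)\,ga(g').
\]
For $v\in S_1$ the restriction of $a'$ to $I_v$ is a coboundary, because $V_\psi=V\oplus\eps V$ as an $I_v$-module. The two displayed identities show that $b+a'-\psi a$ is a cocycle with values in $V$. It lies in $Z_{\rm ur}(V)$, and its restriction to $D$ is $\beta$.
\end{proof}

To apply this over $F'$ we induce to $G_k$ and pass to composition factors. The Euler factor at $\infty$ need not be multiplicative under this operation, because wild inertia need not act semisimply. The next lemma finds a representation for which it is.

\begin{lemma}\label{steinberg}
Under the hypotheses of Theorem \ref{general}, let $\bG$ be the identity component of the Zariski closure of $\rho(G)$ over $\overline\KK$. Let $G'=\Gal(L/F')$ be an open normal pro-$p$ subgroup such that $\rho(G')\subset\bG$ and $L/F'$ is split above $\infty$. Then $\bG$ has a simple module $V$ with the following property. If $V_i$ are the composition factors of $\widetilde V=\Ind_{G_{F'}}^{G_k}V$, and $P\subset G_k$ is a wild inertia group above $\infty$, then
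\[
\dim\widetilde V^P=\sum_i\dim V_i^P .
\]
\end{lemma}

\begin{proof}
Choose an open normal subgroup $H$ of $G_k$, contained in $G_{F'}$, whose image under $\Ind_{G_{F'}}^{G_k}\rho$ has connected Zariski closure $\widetilde\bG$. For $\sigma\in G_k$ and $h\in H$ put $\rho^\sigma(h)=\rho(\sigma h\sigma^{-1})$. Each $\rho^\sigma$ comes from a surjection $f_\sigma:\widetilde\bG\to\bG$. These maps are jointly injective, so $\widetilde\bG$ is reductive. Let
\[
G_1=\{\sigma\in G_k:\ \rho^\sigma=x_\sigma\rho\,x_\sigma^{-1}\text{ on $H$, for some }x_\sigma\in\bG(\overline\KK)\}.
\]
This is a subgroup containing $G_{F'}$. The rule $\sigma\mapsto x_\sigma$ defines a homomorphism $x$ from $G_1$ to $\bG(\overline\KK)$ modulo its centre, and every element of $\ker x$ centralizes $\rho$.

Let $P$ be any wild inertia group above $\infty$. Since $P\cap H$ acts trivially on $L$, the group $x(P\cap G_1)$ is a finite $p$-group. It lifts isomorphically to a subgroup $\widetilde P$ of $\bG^{\rm sc}(\overline\KK)$, where $\bG^{\rm sc}$ is the simply connected cover of the derived group. Indeed, $\bG^{\rm sc}(\overline\KK)$ maps onto the target of $x$ with central kernel of order prime to $p$. Only finitely many groups $\widetilde P$ occur up to conjugacy, and we fix representatives.

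\emph{Step 1: freeness.} Give $\bG^{\rm sc}$ its split form over $\Fp$. The coordinates of the elements of the groups $\widetilde P$ generate a finitely generated $\Fp$-algebra. It has a maximal ideal, with residue field $\mathbb F_{p^s}$ say, modulo which each $\widetilde P$ injects into $\bG^{\rm sc}(\mathbb F_{p^s})$.

Let $\delta$ be half the sum of the positive roots. The Steinberg module $\mathrm{St}$, of highest weight $(p^s-1)\delta$, is projective over $\bG^{\rm sc}(\mathbb F_{p^s})$ \cite[Ch.~9]{Hu}. So the norm element of $\widetilde P$ has rank $\dim\mathrm{St}/|\widetilde P|$ on $\mathrm{St}$ after specialization. It has at least this rank over $\overline\KK$, which forces $\mathrm{St}$ to be free over $\overline\KK[\widetilde P]$.

For a dominant weight $\lambda'$ of $\bG$, let $V$ be the simple $\bG$-module of highest weight
\[
\lambda=p(p^s-1)\delta+p^{s+1}\lambda'.
\]
This is a weight of $\bG$ because $p(p^s-1)$ is even. By Steinberg's tensor product theorem \cite[II.3.17]{Ja}, the $\bG^{\rm sc}$-module $V$ has a Frobenius twist of $\mathrm{St}$ as a tensor factor. Hence $V$ is free over every $\widetilde P$. By Zariski density, $V$ is irreducible as an $H$-module.

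\emph{Step 2: the stabilizer.} Fix a Borel subgroup and a maximal torus in it, in each of $\widetilde\bG$ and $\bG$. After composition with an inner automorphism, $f_\sigma$ maps the first pair onto the second, and so induces a map $f_\sigma^*$ on weights. The conjugate $V^\sigma$ is the simple $\widetilde\bG$-module of highest weight $f_\sigma^*\lambda$.

Suppose that $f_\sigma^*=f_1^*$. Then the reduced kernels of $f_\sigma$ and $f_1$ have the same identity component. By the uniqueness statement in the isogeny theorem \cite[9.6]{Sp}, the two maps differ by an inner automorphism, so $\sigma\in G_1$. Thus, for each of the finitely many cosets $\sigma H$ outside $G_1$, the relation $V^\sigma\simeq V$ confines $\lambda$ to a proper linear subspace. We choose $\lambda'$ so that $\lambda$ avoids these subspaces. Then $G_1$ is exactly the stabilizer of the $H$-module $V$.

\emph{Step 3: counting invariants.} Put $U=\Ind_{G_{F'}}^{G_1}V$, which is $V$-isotypic over $H$. Let $U_i$ be its composition factors. By Clifford's theorem the modules $\Ind_{G_1}^{G_k}U_i$ are irreducible, so they are the $V_i$. By Mackey's formula it suffices to prove, for every wild inertia group $P$ above $\infty$, that
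\begin{equation}\label{additive}
\dim U^{P\cap G_1}=\sum_i\dim U_i^{P\cap G_1}.
\end{equation}

All $G_1$-conjugates of $P\cap\ker x$ consist of wild elements that centralize $\rho$. By (C) they act trivially on $L$. So $P\cap\ker x$ acts trivially on $U$, and $P\cap G_1$ acts on $U$ through $\widetilde P$.

Let $U'$ be a subquotient of $U$, and write $U'=V\otimes\Hom_H(V,U')$. For $\sigma\in P\cap G_1$, take $x_\sigma$ to be its image in $\widetilde P$. The operator $(x_\sigma\otimes1)^{-1}\sigma$ commutes with $H$, so it has the form $1\otimes y_\sigma$ by Schur's lemma. Thus $U'$ is the tensor product of $V$ with another $\widetilde P$-module, and it is free by Step 1. Its invariants have dimension $\dim U'/|\widetilde P|$, which proves \eqref{additive}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{onevalue}]
Take $G'$, $V$, $\widetilde V$ and $V_i$ as in Lemma \ref{steinberg}, and enlarge $\KK$ so that these representations are defined over it. Let $S_0$ be a finite set of places of $k$, with $\infty\notin S_0$, that contains $\frp$, the places below $S$, and the places other than $\infty$ at which $\widetilde V$ ramifies.

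By the lemma, taking $P$-invariants is exact on a composition series of $\widetilde V$. The same is then true for $I_\infty$-invariants, since tame inertia has order prime to $p$. Choose $\chi$ as in Theorem \ref{twist}. Since $\cH\subset L$, a lattice in $V\otimes\chi$ defines a representation $\tau$ of $G'$. Euler products are invariant under induction, so
\[
\Theta_{S_0}(\tau,1)=\Theta_{S_0}(\widetilde V\otimes\chi,1)=\prod_i\Theta_{S_0}(V_i\otimes\chi,1)\ne0 .
\]
On the left, the product omits the places of $F'$ above $S_0$. That series is the product of $\Theta_S(\tau,u)$ and a polynomial, so $\Theta_S(\tau,1)\neq0$.
\end{proof}

\section{Appendix (Global cocycles with prescribed restriction at $\frp$)}

Let $S_1$ be a finite non-empty set of places of $k$ with $\frp\notin S_1$. Define $\pi$ and $D=G_{k_\frp}$ as in the proof of Theorem \ref{twist}.

\begin{prop}\label{approx}
Let $E$ be a free $\cO$-module of finite rank with a continuous action of $\pi$. Let $e\in E^D$ generate $E$ over $\cO[\pi]$, and suppose that $E/\cO e$ is torsion-free. Then every continuous cocycle $D\to E/\cO e$ is induced by a continuous cocycle $\pi\to E$ whose restriction to $G_{k_v}$ is a coboundary for all $v\in S_1$.
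\end{prop}

\begin{proof}
\emph{Step 1: modulo $\varpi$.} Put $M=E/\varpi E$, and let $M_0\subset M$ be the image of $\cO e$. Consider the spaces
\[
\cE=(M\otimes_{\Fp}k^\sep)^{G_k},\qquad \cE_v=\cE\otimes_kk_v=(M\otimes_{\Fp}k_v^\sep)^{G_{k_v}},\qquad \cE_0=M_0\otimes_{\Fp}k_\frp\subset\cE_\frp .
\]
Let $\varphi$ be the $p$-th power map on the second tensor factor, and put $\wp=\varphi-1$. Artin--Schreier theory and Hilbert's Theorem 90 give
\[
H^1(k,M)=\cE/\wp\cE,\qquad H^1(k_v,M)=\cE_v/\wp\cE_v,\qquad H^1(D,M/M_0)=\cE_\frp/(\cE_0+\wp\cE_\frp).
\]

For $y\in\cE_v$, let $\ord_vy$ be the least valuation of its coordinates in an $\Fp$-basis of $M$. If $\ord_vy>0$, then $y=\wp(-\sum_{i\geq0}\varphi^iy)$. In particular $\wp\cE_v$ is open. If $\ord_vy\ge0$ and $M$ is unramified at $v$, then the class of $y$ is unramified.

Let $\mathcal V$ be the vector bundle on $X_k$ with generic fibre $\cE$ defined by the conditions $\ord_v>0$ for $v\in S_1$ and $\ord_v\ge0$ elsewhere. The elements of $\mathcal V(W)$ give classes in $H^1(\pi,M)$ that are locally trivial at $S_1$. We claim that $\mathcal V(W)+\cE_0$ is dense in $\cE_\frp$.

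By Serre duality, a continuous $\Fp$-linear form on $\cE_\frp$ that vanishes on $\mathcal V(W)$ has the shape $y\mapsto\operatorname{Tr}\operatorname{res}_\frp\omega(y)$, for a $k$-linear map $\omega:\cE\to\Omega^1_k$. If the form also vanishes on the $k_\frp$-subspace $\cE_0$, then $\omega(\cE_0)=0$. Now $\cE\otimes_kk^\sep=M\otimes_{\Fp}k^\sep$, so $\omega$ is the same thing as a $G_k$-equivariant map $M\to\Omega^1_k\otimes_kk^\sep$. This map kills $M_0$, because $k^\sep$ embeds in $k_\frp^\sep$. Since $M_0$ generates $M$ under $G_k$, we get $\omega=0$. This proves the claim.

As $\wp\cE_\frp$ is open, $\mathcal V(W)$ maps onto $H^1(D,M/M_0)$. After adjusting by a coboundary, we obtain the proposition modulo $\varpi$.

\emph{Step 2: lifting.} For a $\pi$-module $M'$, let $Z(M')$ be the group of tuples $(c,(y_v)_{v\in S_1})$, where $c:\pi\to M'$ is a continuous cocycle and $c|_{G_{k_v}}$ is the coboundary of $y_v\in M'$. Let $j:W\setminus S_1\to W$ be the inclusion. For finite $M'$ of $p$-power order there is an exact sequence
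\[
0\to M'\to Z(M')\to H^1(W,j_!M')\to0 .
\]
Since $H^0(W,j_!M')=H^2(W,j_!M')=0$, the functor $Z$ is exact on such modules. Hence $Z(E)=\varprojlim Z(E/\varpi^i)$ maps onto $Z(M)$.

Let $\beta:D\to E/\cO e$ be a continuous cocycle. By Step 1 there is $c_0\in Z(E)$ that induces $\beta$ modulo $\varpi$. The difference is $\varpi\beta_1$, and $\beta_1$ is again a cocycle because $E/\cO e$ is torsion-free. Repeating this, we obtain elements $c_i\in Z(E)$ such that the convergent sum $\sum_i\varpi^ic_i$ induces $\beta$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ABBL} B. Angl\`es, A. Bandini, F. Bars and I. Longhi, \emph{Iwasawa main conjecture for the Carlitz cyclotomic extension and applications}, Math. Ann. 376 (2020); arXiv:1412.5957.

\bibitem{SGA4} M. Artin, A. Grothendieck and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas} (SGA 4), vol.~3, Lecture Notes in Math. 305, Springer, 1973.

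\bibitem{BC} A. Bandini and E. Coscelli, \emph{Stickelberger series and Main Conjecture for function fields}, Publ. Mat. 65 (2021).

\bibitem{BLLS} N. Bergeron, P. Linnell, W. L\"uck and R. Sauer, \emph{On the growth of Betti numbers in $p$-adic analytic towers}, Groups Geom. Dyn. 8 (2014).

\bibitem{BP} W. Bley and C. D. Popescu, \emph{Geometric main conjectures in function fields}, arXiv:2209.02440.

\bibitem{BDL} D. Burns, A. Daoud and D. Liang, \emph{On non-Noetherian Iwasawa theory}, arXiv:2401.02946.

\bibitem{De} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).

\bibitem{Dr} V. G. Drinfeld, \emph{Elliptic modules}, Math. USSR Sb. 23 (1974).

\bibitem{EK} M. Emerton and M. Kisin, \emph{Unit $L$-functions and a conjecture of Katz}, Ann. of Math. 153 (2001).

\bibitem{GL} M. Green and R. Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. 90 (1987).

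\bibitem{GP} C. Greither and C. D. Popescu, \emph{The Galois module structure of $\ell$-adic realizations of Picard $1$-motives and applications}, Int. Math. Res. Not. (2012).

\bibitem{vdH} G.-J. van der Heiden, \emph{Weil pairing for Drinfeld modules}, Monatsh. Math. 143 (2004).

\bibitem{Hu} J. E. Humphreys, \emph{Modular representations of finite groups of Lie type}, Cambridge Univ. Press, 2006.

\bibitem{Iw} K. Iwasawa, \emph{On the $\mu$-invariants of $\Z_\ell$-extensions}, in: Number theory, algebraic geometry and commutative algebra, Kinokuniya, 1973.

\bibitem{Ja} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem{Ki} H. Kisilevsky, \emph{Multiplicative independence in function fields}, J. Number Theory 44 (1993).

\bibitem{Mi} J. S. Milne, \emph{\'Etale cohomology}, Princeton Univ. Press, 1980.

\bibitem{Pi} R. Pink, \emph{The Mumford--Tate conjecture for Drinfeld modules}, Publ. Res. Inst. Math. Sci. 33 (1997).

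\bibitem{PY} C. D. Popescu and W. Yin, \emph{Fitting ideals of projective limits of modules over non-Noetherian Iwasawa algebras}, arXiv:2409.11562.

\bibitem{Sp} T. A. Springer, \emph{Linear algebraic groups}, 2nd ed., Birkh\"auser, 1998.

\bibitem{Ta1} Y. Taguchi, \emph{Semi-simplicity of the Galois representations attached to Drinfeld modules over fields of ``infinite characteristics''}, J. Number Theory 44 (1993).

\bibitem{Ta2} Y. Taguchi, \emph{The Tate conjecture for $t$-motives}, Proc. Amer. Math. Soc. 123 (1995).

\bibitem{W1} M. Witte, \emph{Noncommutative main conjectures of geometric Iwasawa theory}, arXiv:1111.1645.

\bibitem{W2} M. Witte, \emph{Unit $L$-functions for \'etale sheaves of modules over noncommutative rings}, arXiv:1309.2493.

\end{thebibliography}

\end{document}
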